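\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Ba}{\operatorname{Ba}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{A compact space whose dimension is determined by its Baire sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\leq\infty$ we construct in ZFC a compact Hausdorff space $K$ such that every compact space Baire isomorphic to $K$ has covering dimension exactly $n$. So a compact space need not be Baire isomorphic to a zero-dimensional one, which answers a question left open by Fritz and Lorenzin.
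\end{abstract}

\maketitle

\section{Introduction}

The Baire $\sigma$-algebra $\Ba(K)$ of a compact Hausdorff space $K$ is the smallest one for which all continuous real functions on $K$ are measurable. A \emph{Baire isomorphism} is a bijection $h:K\To L$ such that both $h$ and $h^{-1}$ send Baire sets to Baire sets. For metrizable compacta, Baire sets are the same as Borel sets, and by Kuratowski's theorem they retain nothing of the space but its cardinality \cite{Kechris}. In particular, as measurable spaces, the interval and the Hilbert cube are the Cantor set.

Without metrizability, compact spaces with their Baire sets have been proposed as a substitute for standard Borel spaces \cite{JamTao,FriLor}. The zero-dimensional ones have a purely algebraic description. If $K$ is the Stone space of a Boolean algebra, then $\Ba(K)$ is the $\sigma$-complete Boolean algebra freely generated by that algebra, called its \emph{Baire envelope}. In the introduction of \cite{FriLor}, Fritz and Lorenzin leave open whether Baire envelopes account for all compact spaces, and point out that this might follow from an extension of Kuratowski's theorem. The question is thus:

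\begin{center}
\medskip
\emph{Is every compact space Baire isomorphic\\ to a zero-dimensional compact space?}
\medskip
\end{center}

Several results bear on it. A Baire isomorphism is said to be of the \emph{first level} if both it and its inverse send zero sets to countable unions of zero sets.
\begin{enumerate}
\item The answer is positive for products of metrizable compacta, by Kuratowski's theorem applied in each coordinate.
\item First level isomorphisms of compact spaces preserve the covering dimension. The metrizable case is due to Jayne and Rogers \cite{JayRog} and the general one to Chigogidze \cite{Chigogidze}.
\item Other forms of Kuratowski's theorem are known to fail. A Cantor cube need not be Baire isomorphic to its hyperspace \cite{Chigogidze}, and an absolute Baire space need not be Baire isomorphic to any compact space \cite{Pytkeev90}.
\end{enumerate}
Baire isomorphisms of nonmetrizable spaces are studied further in \cite{Choban,Shapiro1,Shapiro2}. Their relation to dimension is also the subject of two short notes of Pytkeev \cite{Pytkeev95,Pytkeev96}. We have not been able to consult these two notes, so we cannot rule out some overlap with them.

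We answer the question in the negative. In fact, for suitable spaces the restriction to the first level in (2) is no restriction at all.

\begin{theorem}\label{main}
Let $Q$ be a compact space of weight at most $\kappa$, where $\kappa$ is infinite. There is a compact space $K$ of weight at most $(\kappa^\omega)^+$ such that
\begin{enumerate}
\item $Q$ is a retract of $K$ and $\dim K=\dim Q$,
\item every Baire isomorphism of $K$ onto a compact space is of the first level,
\item $\dim L=\dim Q$ for every compact space $L$ Baire isomorphic to $K$.
\end{enumerate}
\end{theorem}

Taking cubes for $Q$, we get for each $n\in\{0,1,2,\ldots,\infty\}$ a compact space of weight at most $\mathfrak c^+$ whose dimension $n$ can be neither lowered nor raised by a Baire isomorphism.

The theorem can be stated without reference to points. Indeed, a countably complete ultrafilter of $\Ba(K)$ contains a level set of every continuous function. By compactness these level sets have a common point, so the ultrafilter is the one given by that point. Therefore any isomorphism of Boolean algebras between $\Ba(K)$ and $\Ba(L)$ is induced by a Baire isomorphism. Moreover, the bounded Baire functions on $K$ form the space of continuous functions on the Stone space of $\Ba(K)$, to which the Banach--Stone theorem applies. This yields:

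\begin{corollary}
Let $K$ be as in Theorem \ref{main} and let $L$ be compact. If the Boolean algebras $\Ba(K)$ and $\Ba(L)$ are isomorphic, or if the Banach spaces of bounded Baire functions on $K$ and on $L$ are isometric, then $\dim L=\dim K$. In particular, if $\dim K\geq 1$, then $\Ba(K)$ is not the Baire envelope of any Boolean algebra.
\end{corollary}

There is a parallel with Milutin's theorem on Banach spaces of continuous functions, whose nonmetrizable version was refuted by Koszmider \cite{Koszmider}. Under $\diamondsuit$, G\l odkowski \cite{Glodkowski} constructed compact spaces $K$ whose dimension is determined by the isomorphism class of $C(K)$. Those constructions control linear operators on $C(K)$. A Baire isomorphism does not act on $C(K)$, and our method is a different one.

If one only wants to prevent the dimension from dropping, there are examples of weight $\omega_2$, whatever the size of the continuum. They are uniform Eberlein compacta, that is, weakly compact subsets of a Hilbert space.

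\begin{theorem}\label{eberlein}
For every metrizable compact space $Q$ there is a uniform Eberlein compact space $K$ of weight $\omega_2$, with $\dim K=\dim Q$, which has the following property. If a compact space $L$ is Baire isomorphic to $K$, then $Q$ is a countable union of closed sets each of which embeds into $L$. In particular, for $Q=[0,1]^n$ with $n\leq\omega$, every such $L$ contains a copy of $[0,1]^n$.
\end{theorem}

Here is the idea of the proofs. Suppose that $K$ lies in a product of metrizable compacta. A Baire isomorphism onto $L$ may destroy the topology on any given countable set of coordinates. However, for many countable sets $M$, the relation of agreeing on $M$ remains closed in $L$. This is the spectral theorem for Baire maps of \cite{Chigogidze}, a descendant of that of Shchepin \cite{Shchepin}. Given two such sets $M_1$ and $M_2$, one may ask whether a configuration on $M_1$ and a configuration on $M_2$, which agree on the intersection, always occur together in a point of $K$. The use of such squares of projections as invariants also goes back to \cite{Shchepin}. What we exploit is that the \emph{place} where the answer is negative must be $\sigma$-compact in $L$. We build $K$ so that every one of its zero sets can be recovered from such a place. For this we must foresee the sets $M$ that an unknown isomorphism will respect, and a ladder system on the ordinals of cofinality $\omega_1$ does that.

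Section \ref{notation} fixes the notation, and Section \ref{invariants} describes the sets whose compactness survives a Baire isomorphism. In Section \ref{marked} we define \emph{marked ladder systems}, the combinatorial input of the construction. Section \ref{construction} derives Theorem \ref{main} from such a system, and Section \ref{ladder} shows that one exists. Theorem \ref{eberlein} is proved in Section \ref{small}. There we also observe that the question has a positive answer after multiplication by a large enough Cantor cube.

We do not know whether ZFC provides a counterexample of weight $\omega_1$, or a first countable one. It would also be interesting to know whether the Banach space of bounded Baire functions on a compact space is always isomorphic, rather than isometric, to that of a zero-dimensional compact space.

\section{Notation and standard facts}\label{notation}

Compact spaces are Hausdorff, and $\dim$ is the covering dimension. Let $K$ be a closed subset of a product $\prod_{i\in I}X_i$ of metrizable compacta. For $M\subseteq I$ we write $x\sim_M y$ when $x|M=y|M$, and we put
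$$K_M=\{x|M: x\in K\},\qquad [E]_M=\{x\in K: x\sim_M y \text{ for some } y\in E\}$$
for $E\subseteq K$. The class of a point $x$ is denoted by $[x]_M$. A set $E$ is \emph{determined by} $M$ if $[E]_M=E$, and a map on $K$ is determined by $M$ if it is constant on each class.

By the Stone--Weierstrass theorem, $\Ba(K)$ is generated by the coordinate maps. Hence every Baire set, and every Baire measurable map into a metrizable compactum, is determined by a countable set. The zero sets of $K$ are the preimages of the closed subsets of the spaces $K_M$ with $M$ countable. Each of them is the trace on $K$ of a zero set of the product.

From dimension theory \cite{Engelking} we need the monotonicity of $\dim$ on closed subspaces, the countable closed sum theorem, and the equality $\dim(X\times Y)=\dim X$ for compact $X$ and nonempty zero-dimensional compact $Y$. We also need the following well known fact.

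\begin{lemma}\label{dimension}
For finite $n$, let $\mathcal D_n(K)$ be the family of all countable $M\subseteq I$ with $\dim K_M\leq n$. This family is closed under unions of increasing sequences. It is cofinal among the countable subsets of $I$ if and only if $\dim K\leq n$.
\end{lemma}

\begin{proof}
Every open cover of $K$ is refined by the preimage of a finite open cover of $K_M$ for some finite $M$, and the same is true with any projection of $K$ in place of $K$. This gives the first assertion, and shows that cofinality implies $\dim K\leq n$.

Conversely, let $\dim K\leq n$ and let $M_0$ be countable. Given $M_k$, fix a sequence of finite open covers of $K_{M_k}$ whose meshes tend to $0$. Refine the preimage of each of them by a finite cozero cover of $K$ of order at most $n+1$. Let $M_{k+1}\supseteq M_k$ be a countable set determining all these cozero sets. Then $\bigcup_kM_k\in\mathcal D_n(K)$.
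\end{proof}

Finally, we use the following case of a theorem of Jayne and Rogers \cite{JayRog}; see also \cite{Solecki}.

\begin{theorem}[Jayne, Rogers]\label{JR}
Let $g:X\To Y$ be a map between metrizable compacta such that the preimage of every $F_\sigma$ set is $F_\sigma$. Then $X$ is the union of countably many closed sets on each of which $g$ is continuous.
\end{theorem}

\section{What a Baire isomorphism has to preserve}\label{invariants}

In this section $K\subseteq\prod_{i\in I}X_i$ is as above, and $h$ is a Baire isomorphism of $K$ onto a compact space $L\subseteq[0,1]^J$. We denote by $\tau$ the topology on the set $K$ that makes $h$ a homeomorphism. A pair of countable sets $M\subseteq I$ and $N\subseteq J$ is \emph{matched} if for all $x,y\in K$
\begin{equation}\label{matched}
x|M=y|M\iff h(x)|N=h(y)|N.
\end{equation}
The first lemma is the part of the spectral theorem of \cite{Chigogidze} that we need.

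\begin{lemma}\label{spectral}
The union of countably many matched pairs is matched. Every pair of countable sets is contained in a matched pair.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, start from $(M_0,N_0)$. Choose a countable $M_{k+1}\supseteq M_k$ that determines the map $x\mapsto h(x)|N_k$, and a countable $N_{k+1}\supseteq N_k$ that determines the map $y\mapsto h^{-1}(y)|M_k$. Then $(\bigcup_kM_k,\bigcup_kN_k)$ is matched.
\end{proof}

For each $i\in I$ fix a matched pair $(M(i),N(i))$ with $i\in M(i)$. We call $M\subseteq I$ \emph{stable} if $M(i)\subseteq M$ for all $i\in M$. Intersections of stable sets are stable, and every set $A\subseteq I$ lies in a stable set of cardinality at most $|A|+\omega$. A stable set $M$ equals $\bigcup_{i\in M}M(i)$, so it satisfies (\ref{matched}) with $N=\bigcup_{i\in M}N(i)$. This $N$ is countable when $M$ is.

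\begin{lemma}\label{saturation}
Let $M$ be stable.
\begin{enumerate}
\item The relation $\sim_M$ is closed in $(K,\tau)^2$.
\item If $E$ is compact, or $\sigma$-compact, in $(K,\tau)$, then so is $[E]_M$.
\item If $M$ is countable, then $K\setminus[x]_M$ is $\sigma$-compact in $(K,\tau)$ for each $x\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from (\ref{matched}). For $\tau$-compact $E$, the set $[E]_M$ is a projection of the compact set $\{(x,y): x\sim_My,\ y\in E\}$, and this gives (2). In (3), the set $h(K\setminus[x]_M)$ is the preimage in $L$ of an open subset of the metrizable compactum $L_N$.
\end{proof}

Let $M_1,M_2\subseteq I$. We say that a pair $(x,y)\in K^2$ \emph{can be amalgamated} if there is $z\in K$ with $z\sim_{M_1}x$ and $z\sim_{M_2}y$. We define $D(M_1,M_2)$ as the set of those $x\in K$ for which there is $y\in K$ such that $y\sim_{M_1\cap M_2}x$ but $(x,y)$ cannot be amalgamated.

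\begin{proposition}\label{defect}
If $M_1$ and $M_2$ are countable and stable, then $D(M_1,M_2)$ is $\sigma$-compact in $(K,\tau)$.
\end{proposition}

\begin{proof}
Let $R$ be the set of pairs that can be amalgamated. By Lemma \ref{saturation}(1), it is the projection of a closed subset of $(K,\tau)^3$, so it is compact in $(K,\tau)^2$. Let $N_1$ and $N_2$ be matched with $M_1$ and $M_2$, and consider the continuous map
$$(K,\tau)^2\To L_{N_1}\times L_{N_2},\qquad (x,y)\mapsto(h(x)|N_1,h(y)|N_2).$$
Whether $(x,y)\in R$ depends only on $x|M_1$ and $y|M_2$. So $R$ is the full preimage of its image, which is a closed subset of a metrizable compactum. Hence $K^2\setminus R$ is $\sigma$-compact in $(K,\tau)^2$. As $M_1\cap M_2$ is stable, the intersection of $K^2\setminus R$ with the relation $\sim_{M_1\cap M_2}$ is $\sigma$-compact too. Its first projection is $D(M_1,M_2)$.
\end{proof}

The last proposition of this section reduces Theorem \ref{main} to a statement about zero sets. Its conclusion on dimension is the theorem of \cite{Chigogidze} quoted in the introduction, and we include the short argument.

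\begin{proposition}\label{firstlevel}
Suppose that $h(Z)$ is $\sigma$-compact for every zero set $Z$ of $K$. Then $h$ is of the first level and $\dim L=\dim K$.
\end{proposition}

\begin{proof}
Let $(M,N)$ be matched, and let $g:L_N\To K_M$ be the bijection defined by $g(h(x)|N)=x|M$. If $A\subseteq K_M$ is closed and $Z$ is its preimage in $K$, then $g^{-1}(A)$ is the projection of $h(Z)$, so it is $\sigma$-compact. By Theorem \ref{JR}, $L_N$ is a union of compact sets $T_k$, $k<\omega$, on which $g$ is continuous. Thus $g$ maps each $T_k$ homeomorphically onto $g(T_k)$. It follows that both $g$ and $g^{-1}$ send closed sets to $F_\sigma$ sets. By the countable sum theorem it also follows that
\begin{equation}\label{equaldim}
\dim L_N=\dim K_M.
\end{equation}
Each zero set of $K$ or of $L$ is determined by the corresponding member of some matched pair. So $h$ is of the first level.

Suppose that $\dim K\leq n$, and let $N_0\subseteq J$ be countable. Applying Lemmas \ref{dimension} and \ref{spectral} alternately $\omega$ times, we find a matched pair $(M,N)$ with $N\supseteq N_0$ and $M\in\mathcal D_n(K)$. By (\ref{equaldim}), $N\in\mathcal D_n(L)$. So $\mathcal D_n(L)$ is cofinal and $\dim L\leq n$. The same argument applies with $K$ and $L$ interchanged.
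\end{proof}

\section{Marked ladder systems}\label{marked}

For infinite cardinals $\kappa<\lambda$ we put
$$P=[0,1]^\kappa\times\{0,1\}^{\lambda\setminus\kappa},$$
and we regard the points of $P$ as functions on $\lambda$. Given a map $F$ from $\lambda$ to the countable subsets of $\lambda$, a set $M\subseteq\lambda$ is \emph{$F$-closed} if $F(i)\subseteq M$ for all $i\in M$.

Suppose that we have a set $S\subseteq\lambda\setminus\kappa$ and, for each $\delta\in S$, a set $C_\delta\subseteq\lambda\setminus(\kappa\cup S)$ and a zero set $Z_\delta\subseteq P$. Two ordinals are called \emph{adjacent} if one of them is some $\gamma\in S$ and the other belongs to $C_\gamma$.

\begin{definition}\label{system}
The family $(C_\delta,Z_\delta)_{\delta\in S}$ is a \emph{marked ladder system} for $(\kappa,\lambda)$ if the following holds. For every zero set $Z\subseteq P$, every countable $M_0\subseteq\lambda$ and every $F$ as above, there are $\delta\in S$, $\alpha\in C_\delta$ and countable $F$-closed sets $M_1,M_2\supseteq M_0$ such that
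\begin{enumerate}
\item $Z_\delta=Z$,
\item $\delta\in M_1\setminus M_2$, $\alpha\in M_2\setminus M_1$, and neither $\delta$ nor $\alpha$ is adjacent to an element of $M_0$,
\item $M_1\cap\kappa\subseteq M_2$,
\item no element of $M_1\setminus M_2$ other than $\delta$ is adjacent to an element of $M_2\setminus M_1$.
\end{enumerate}
\end{definition}

\section{From a marked ladder system to the compact space}\label{construction}

Fix a nonempty compact space $Q\subseteq[0,1]^\kappa$ and a marked ladder system for $(\kappa,\lambda)$. Let $K$ be the set of all $x\in P$ such that
\begin{itemize}
\item[(a)] $x|\kappa\in Q$,
\item[(b)] if $\gamma\in S$ and $x_\gamma=1$, then $x\in Z_\gamma$,
\item[(c)] $x$ does not take the value $1$ at two adjacent ordinals.
\end{itemize}
So the coordinate $\gamma\in S$ can be switched on only over its mark $Z_\gamma$, and only while all the coordinates in $C_\gamma$ are off.

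\begin{proposition}\label{shape}
$K$ is a compact space of weight at most $\lambda$, $Q$ is a retract of $K$, and $\dim K=\dim Q$.
\end{proposition}

\begin{proof}
Conditions (a)--(c) define closed subsets of $P$. The points of $Q\times\{0\}$ satisfy them, so
$$Q\times\{0\}\subseteq K\subseteq Q\times\{0,1\}^{\lambda\setminus\kappa}.$$
The outer two spaces have dimension $\dim Q$, and $x\mapsto(x|\kappa,0)$ is a retraction of $K$ onto $Q\times\{0\}$.
\end{proof}

\begin{proposition}\label{zerosets}
If $h$ is a Baire isomorphism of $K$ onto a compact space, then the image under $h$ of every zero set of $K$ is $\sigma$-compact.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{invariants}, with $I=\lambda$. Write the given zero set as $Z\cap K$, where $Z$ is a zero set of $P$. For $i\in\lambda$ choose a countable set $F(i)\supseteq M(i)$ which, in case $i\in S$, determines the subset $Z_i$ of $P$. Then every $F$-closed set $M$ is stable and determines $Z_\gamma$ for all $\gamma\in S\cap M$.

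Let $M_0$ be a countable $F$-closed set that determines $Z$. Take $\delta$, $\alpha$, $M_1$, $M_2$ as in Definition \ref{system}, and put $D=D(M_1,M_2)$. We shall prove that
\begin{equation}\label{recover}
Z\cap K=[D]_{M_0}.
\end{equation}
By Proposition \ref{defect} and Lemma \ref{saturation}(2), the right-hand side is $\sigma$-compact in $(K,\tau)$, so this will finish the proof.

\medskip
\noindent\emph{Claim 1.} $[D]_{M_0}\subseteq Z$.

Since $M_0$ determines $Z$, it is enough to see that $D\subseteq Z$. By (b) and \ref{system}(1), this will follow if $x_\delta=1$ for all $x\in D$. So let $x,y\in K$ agree on $M_1\cap M_2$, and assume that $x_\delta=0$. We show that $(x,y)$ can be amalgamated.

Define $z\in P$ to be equal to $x$ on $M_1$, to $y$ on $M_2\cup\kappa$, and to $0$ elsewhere. This makes sense because $M_1\cap(M_2\cup\kappa)=M_1\cap M_2$, by \ref{system}(3). We check that $z\in K$.
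\begin{itemize}
\item[(a)] We have $z|\kappa=y|\kappa\in Q$.
\item[(b)] Let $\gamma\in S$ and $z_\gamma=1$, so that $\gamma\in M_1\cup M_2$. If $\gamma\in M_1$, then $x_\gamma=1$ and so $x\in Z_\gamma$. As $M_1$ determines $Z_\gamma$, we get $z\in Z_\gamma$. If $\gamma\in M_2$, we argue in the same way with $y$.
\item[(c)] Suppose that $z$ takes the value $1$ at two adjacent ordinals. Neither is in $\kappa$, so both are in $M_1\cup M_2$. They are not both in $M_1$, since $x\in K$, and they are not both in $M_2$, since $y\in K$. Hence one is in $M_1\setminus M_2$ and the other is in $M_2\setminus M_1$. By \ref{system}(4) the first one is $\delta$. But $z_\delta=x_\delta=0$, a contradiction.
\end{itemize}

\medskip
\noindent\emph{Claim 2.} $Z\cap K\subseteq[D]_{M_0}$.

Let $w\in Z\cap K$. By \ref{system}(2), neither $\delta$ nor $\alpha$ belongs to $M_1\cap M_2$, and so neither belongs to $M_0\cup\kappa$. Let $x,y\in P$ both be equal to $w$ on $M_0\cup\kappa$ and to $0$ elsewhere, with the two exceptions $x_\delta=1$ and $y_\alpha=1$.

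Both points satisfy (a). They satisfy (c) because $w$ does, and because $\delta$ and $\alpha$ are not adjacent to any element of $M_0$. They satisfy (b) for $\gamma\in S\cap M_0$, because $w$ does and $M_0$ determines $Z_\gamma$. Since $\alpha\notin S$, the only remaining instance of (b) is that $x\in Z_\delta$. This holds because $Z_\delta=Z$ contains $w$ and is determined by $M_0$. Thus $x,y\in K$.

The points $x$ and $y$ differ only at $\delta$ and $\alpha$, so they agree on $M_1\cap M_2$. An amalgam of $(x,y)$ would take the value $1$ at both $\delta\in M_1$ and $\alpha\in M_2$, which (c) forbids. So $x\in D$. As $w\sim_{M_0}x$, the claim and (\ref{recover}) are proved.
\end{proof}

Propositions \ref{shape}, \ref{zerosets} and \ref{firstlevel} give Theorem \ref{main}, provided that there is a marked ladder system for $(\kappa,(\kappa^\omega)^+)$.

\begin{remark}{\rm
The marks have to range over the zero sets of the whole product $P$, and not just over those that depend on the coordinates of $Q$. This leaves no coordinate of $K$ free. Proposition \ref{stabilize} below shows that free coordinates can be used to lower the dimension.}
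\end{remark}

\section{A marked ladder system in ZFC}\label{ladder}

Let $\kappa$ be infinite and $\lambda=(\kappa^\omega)^+$. Then $\lambda$ is regular, $\lambda\geq\omega_2$ and $\lambda^\omega=\lambda$. In particular $P$ has at most $\lambda$ zero sets. The set
$$S=\{\delta:\kappa<\delta<\lambda,\ \operatorname{cf}(\delta)=\omega_1\}$$
is stationary in $\lambda$. By Solovay's theorem, a stationary subset of a regular uncountable cardinal $\lambda$ is the disjoint union of $\lambda$ stationary sets \cite[Theorem 8.10]{Jech}. So we can partition $S$ into stationary sets $S_{Z,\eta}$, indexed by all the pairs consisting of a zero set $Z\subseteq P$ and an ordinal $\eta<\lambda$.

For $\delta\in S_{Z,\eta}$ we put $Z_\delta=Z$. We choose for $C_\delta$ a cofinal subset of $\delta$ of order type $\omega_1$, consisting of successor ordinals greater than $\kappa$. If $\eta<\delta$, we take all of them greater than $\eta$ as well. Note that $C_\delta$ is disjoint from $\kappa\cup S$, as required in Section \ref{marked}.

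\begin{proposition}
The family $(C_\delta,Z_\delta)_{\delta\in S}$ is a marked ladder system for $(\kappa,\lambda)$.
\end{proposition}

\begin{proof}
Let $Z$, $M_0$ and $F$ be given, and fix $\eta<\lambda$ with $M_0\subseteq\eta$. The $F$-closed ordinals form a closed unbounded subset of $\lambda$, so there is an $F$-closed $\delta\in S_{Z,\eta}$ with $\delta>\eta$.

If $\gamma\in S$ and $\gamma>\delta$, then $C_\gamma\cap\delta$ is a proper initial segment of $C_\gamma$, hence countable. Therefore there is a countable $F$-closed set $M_1\supseteq M_0\cup\{\delta\}$ such that
\begin{equation}\label{absorb}
C_\gamma\cap\delta\subseteq M_1\quad\text{for all }\gamma\in S\cap M_1\text{ with }\gamma>\delta.
\end{equation}
Since $\operatorname{cf}(\delta)=\omega_1$, we can pick $\alpha\in C_\delta$ greater than all the elements of $M_1\cap\delta$. Let $M_2$ be the least $F$-closed set containing $(M_1\cap\delta)\cup\{\alpha\}$. It is countable and contains $M_0$. It is included in $\delta$, because $\delta$ is $F$-closed. Consequently
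$$M_1\cap M_2=M_1\cap\delta,\qquad M_1\setminus M_2=M_1\setminus\delta,\qquad M_2\setminus M_1\subseteq\delta.$$

We go through the conditions of Definition \ref{system}. Condition (1) holds by the choice of $\delta$, and (3) holds because $\kappa<\delta$. In (2), it is clear that $\delta\in M_1\setminus M_2$ and $\alpha\in M_2\setminus M_1$. The ordinals adjacent to $\delta$ are those of $C_\delta$, and the ordinals adjacent to $\alpha$ are greater than $\alpha$. All of them exceed $\eta$, so none is in $M_0$.

For (4), let $\gamma\in M_1\setminus M_2$ be adjacent to $\beta\in M_2\setminus M_1$. Then $\beta<\delta\leq\gamma$, so $\gamma\in S$ and $\beta\in C_\gamma\cap\delta$. As $\beta\notin M_1$, (\ref{absorb}) forces $\gamma=\delta$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{A uniform Eberlein example of weight $\omega_2$}\label{small}

We turn to Theorem \ref{eberlein}. Let $Q$ be a nonempty metrizable compactum, which we realize as a norm compact subset of $\ell_2\setminus\{0\}$. Let $\mathcal A$ be a countable family of closed subsets of $Q$, with $Q\in\mathcal A$, such that every closed subset of $Q$ is an intersection of members of $\mathcal A$.

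Fix a set $\Gamma\subseteq\{0,1\}^{\omega_1}$ of cardinality $\omega_2$, and let $\mathcal G$ consist of the sets $\{\gamma\in\Gamma:\gamma(\xi)=\varepsilon\}$, for $\xi<\omega_1$ and $\varepsilon\in\{0,1\}$. Thus $|\mathcal G|\leq\omega_1$, and each $\gamma\in\Gamma$ is the only point common to all the members of $\mathcal G$ that contain it. Take a set $B$ of cardinality $\omega_1$ disjoint from $\Gamma$, and a map $\beta\mapsto(G_\beta,A_\beta)$ from $B$ onto $\mathcal G\times\mathcal A$ which takes each value uncountably many times.

Let $I=\Gamma\cup B$, and let $K$ be the set of all $x\in(Q\cup\{0\})^\Gamma\times\{0,1\}^B$ such that
\begin{itemize}
\item $x$ has at most one nonzero coordinate in $\Gamma$ and at most one in $B$,
\item if $\gamma\in\Gamma$, $\beta\in B$, $x_\gamma\neq0$ and $x_\beta=1$, then $\gamma\in G_\beta$ and $x_\gamma\in A_\beta$.
\end{itemize}
Since $0$ is isolated in $Q\cup\{0\}$, these are closed conditions, and $K$ is a compact space of weight $\omega_2$. It is a bounded subset of the Hilbert space $\ell_2(\Gamma;\ell_2)\oplus\ell_2(B)$, and its topology is the weak one. So $K$ is uniform Eberlein.

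Moreover, $K$ contains $Q$ and is a closed subset of $X\times Y$, where $X$ is the one-point compactification of a topological sum of copies of $Q$, and $Y$ is the one-point compactification of a discrete space. As $\dim X=\dim Q$ and $\dim Y=0$, we get $\dim K=\dim Q$.

\begin{proposition}
If a compact space $L$ is Baire isomorphic to $K$, then $Q$ is a countable union of closed sets each of which embeds into $L$.
\end{proposition}

\begin{proof}
Fix a Baire isomorphism of $K$ onto $L$, and use the notation of Section \ref{invariants}. Let $H\supseteq B$ be a stable set of cardinality $\omega_1$. Choose $\gamma\in\Gamma\setminus H$ and a countable stable set $M$ containing $\gamma$. For $q\in Q$, let $e(q)\in K$ be the point whose only nonzero coordinate is $e(q)_\gamma=q$. For closed $A\subseteq Q$ put
$$E_A=[\{0\}\cup e(A)]_M,$$
where $0$ is the point of $K$ with all coordinates zero.

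\medskip
\noindent\emph{Claim.} $E_A$ is $\tau$-compact for every closed $A\subseteq Q$.

Taking intersections, we may assume that $A\in\mathcal A$. For $\beta\in B\setminus M$, let $u_\beta\in K$ be the point whose only nonzero coordinate is the $\beta$-th. The class $[u_\beta]_H$ consists of $u_\beta$ and of all the points obtained from it by giving one coordinate in $G_\beta\setminus H$ a value in $A_\beta$. By Lemma \ref{saturation}, the set
$$W_\beta=\big[[u_\beta]_H\big]_M$$
is $\tau$-compact. Since $\beta\notin M$, a point $x\in K$ lies in $W_\beta$ if and only if either $x|M=0$, or $x|M$ has exactly one nonzero coordinate, this coordinate belongs to $G_\beta\setminus H$, and its value belongs to $A_\beta$.

As $M$ is countable, for each $G\in\mathcal G$ containing $\gamma$ there is $\beta\in B\setminus M$ with $(G_\beta,A_\beta)=(G,A)$. These sets $G$ have intersection $\{\gamma\}$, and $\gamma\in M\setminus H$. So the intersection of the corresponding sets $W_\beta$ is $E_A$, which proves the claim.

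\medskip
The points of $[0]_H$ have no nonzero coordinate in $B$, and $\gamma\notin H$. Hence
$$e(Q)=\big(E_Q\cap[0]_H\big)\setminus[0]_M.$$
By the claim and Lemma \ref{saturation}, this set is a union of $\tau$-compact sets $T_k$, $k<\omega$. For closed $A\subseteq Q$, the set $T_k\cap e(A)=T_k\cap E_A$ is $\tau$-compact. So $e^{-1}:(T_k,\tau)\To Q$ is continuous, and being injective it is a homeomorphism onto a closed subset $Q_k$ of $Q$. The sets $Q_k$ cover $Q$, and each of them embeds into $(K,\tau)$, which is homeomorphic to $L$.
\end{proof}

If $Q=[0,1]^n$ with $n\leq\omega$, then by the Baire category theorem some $Q_k$ has nonempty interior, and so contains a copy of $[0,1]^n$. This ends the proof of Theorem \ref{eberlein}.

We close with an easy observation. It shows that no counterexample to the question of the introduction survives multiplication by a large Cantor cube.

\begin{proposition}\label{stabilize}
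If $K$ is compact of weight at most $\kappa$, where $\kappa$ is infinite, then $K\times\{0,1\}^\kappa$ is Baire isomorphic to a zero-dimensional compact space.
\end{proposition}

\begin{proof}
Let $\Delta=\{0,1\}^\omega$ and let $b:\Delta\To[0,1]$ be the map given by binary expansions. Define $\varphi:\Delta\times\Delta\To[0,1]\times\Delta$ as follows. If $s$ is the only preimage of $b(s)$, put $\varphi(s,c)=(b(s),c)$. If $r$ has two preimages $s^0$ and $s^1$, put $\varphi(s^i,c)=(r,i^\frown c)$ for $i=0,1$. This is a Borel bijection, hence a Borel isomorphism, and the first coordinate of $\varphi(s,c)$ is always $b(s)$.

Embed $K$ into $[0,1]^\kappa$, and let $K_0\subseteq\Delta^\kappa$ be its preimage under $b^\kappa$. Applying $\varphi$ in each coordinate, we obtain a Baire isomorphism of the zero-dimensional compact space $K_0\times\Delta^\kappa$ onto $K\times\Delta^\kappa$.
\end{proof}

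\end{document}
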